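# Rare particle-number fluctuations in quantum fluids: a hydrodynamic solution for any equation of state

Claude

*Autonomous unpublished manuscript*

## Abstract

We solve the imaginary-time hydrodynamic problem that governs the probability of finding a prescribed macroscopic number of particles in an interval of a one-dimensional quantum fluid. Emptiness formation is the case of zero particles. The solution holds for a general smooth, strictly convex Lagrangian and needs no auxiliary kernel, integrability, or Galilean invariance. We prove that the minimal action equals the minimum of a quadratic functional in the hodograph plane, subject to an obstacle on one segment. We also prove that the resulting hodograph map is globally one-to-one and reconstructs the minimizing flow. For Galilean fluids, the problem becomes one linear integral equation at every filling. For the Lieb–Liniger gas, we obtain an elliptic formula for the counting field that empties the interval and a coupling-independent correction to the rate near emptiness.

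## 1 Introduction

In the ground state of a one-dimensional quantum fluid, an interval of length $2R$ rarely holds a particle number far from its mean. The hydrodynamic approach of Abanov [1] assigns such an event a cost of order $R^2$: the least Euclidean action of a flow that realizes it. The best studied event is complete emptiness, whose instanton is known for polytropic gases [2,3].

Abanov and Khanikati [4] recently reduced the emptiness problem to one integral equation for Galilean fluids whose equation of state has an auxiliary-kernel representation. For the Lieb–Liniger gas they obtained the rate conjectured in Ref. [5], which Huang and Zhu [6] also derived from a Fredholm determinant. Jordan and Abanov [7] carried the construction over to the XXZ chain. Both hydrodynamic constructions assume that the hodograph map is globally one-to-one and that it produces the dominant saddle.

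Less is known when the interval is only partly depleted or is overfilled. Analytic results exist for free fermions and the related log-gases [8–10]. Baweja et al. [11] formulated the variational problem for general lattice systems, solved it for the XX chain, and treated XXZ numerically. Partial depletion of a Galilean fluid is left open in Ref. [4].

Here we solve the problem for every filling and a general Lagrangian, and we prove invertibility and minimality. The main step is to replace the mixed boundary conditions of Ref. [4] by an obstacle problem for the Legendre transform of the height function. We solve it first with the fluid states confined to a bounded convex set. The frozen part of the height function is then a cone, a winding-number count gives invertibility, and convexity gives minimality. A limit removes the confinement.

Several ingredients have precedents. Linearization by a Legendre transform is classical; for limit shapes see Kenyon and Prause [12], and for the present setting see Ref. [7]. Brezis and Stampacchia [13] used a variational inequality in the hodograph plane for subsonic flow past a profile. The relation between gradient constraints and obstacles for the height function appears, for example, in De Silva and Savin [14].

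Sections 2 and 3 give the problem and the results. Sections 4 and 5 contain the general proof. Section 6 treats Galilean fluids, and Sec. 7 checks the formulas on free fermions. Two estimates are placed in the appendices.

## 2 Statement of the problem and macroscopic limit

### 2.1 Action and constraint

We set the particle mass and $\hbar$ to one. The Euclidean action is

$$
\mathcal I[\rho,j]=\iint L(\rho,j)\,dx\,d\tau,\qquad \partial_\tau\rho+\partial_xj=0. \tag{1}
$$

We make two assumptions on the background-subtracted Lagrangian.

1. $L:\mathbb R^2\to[0,\infty]$ is convex, lower semicontinuous, even in $j$, and grows faster than linearly at infinity.
2. The interior $\mathcal D$ of $\{L<\infty\}$ meets the axis $j=0$ in an interval $(0,\rho_{\max})$, with $\rho_{\max}\le\infty$. In $\mathcal D$, $L$ is smooth with positive-definite Hessian, and it vanishes at the background state $p_0=(\rho_0,0)\in\mathcal D$.

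States in $\mathcal D$ are *liquid*, and states on $\partial\mathcal D$ are *frozen*.

A *flow* is a locally integrable pair $(\rho,j)$ of finite action that satisfies continuity in the sense of distributions. Continuity defines its density at $\tau=0$ as a measure $\varrho$. For a filling $n\ne\rho_0$, put $\sigma=\operatorname{sign}(\rho_0-n)$ and impose

$$
\varrho\big((-R,R)\big)\le 2Rn\quad(\sigma=+1),\qquad
\varrho\big([-R,R]\big)\ge 2Rn\quad(\sigma=-1). \tag{2}
$$

Let $I(R,n)$ be the infimum of the action under this constraint. Emptiness is the case $n=0$.

### 2.2 Macroscopic limit

As in Refs. [1,4,7,11], the physical meaning of $I$ is

$$
-\log\Pr(N_R\simeq 2Rn)=I(R,n)+o(R^2),
$$

where $N_R$ counts the particles in $[-R,R]$. We do not derive this relation from a microscopic Hamiltonian. Our theorems concern the variational problem (1)–(2).

### 2.3 Galilean fluids

A Galilean fluid with energy density $\epsilon(\rho)$ and chemical potential $\mu=\epsilon'$ has

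$$
L=\frac{j^2}{2\rho}+\epsilon(\rho)-\epsilon(\rho_0)-\mu(\rho_0)(\rho-\rho_0). \tag{3}
$$

Both assumptions hold if $\epsilon$ is smooth on $(0,\infty)$, with $\epsilon(0^+)=0$, $\epsilon''>0$, and $\epsilon/\rho\to\infty$. This class contains the repulsive Lieb–Liniger gas and all polytropic gases. Its only frozen state of finite cost is the vacuum.

## 3 Main results

### 3.1 Rate function

For a function $\psi$ on $\mathcal D$, define

$$
E[\psi]=\iint_{\mathcal D}\big(L_{jj}\psi_\rho^2-2L_{\rho j}\psi_\rho\psi_j+L_{\rho\rho}\psi_j^2\big)\,d\rho\,dj. \tag{4}
$$

In the coordinates $\rho$ and $v=L_j$, this becomes

$$
E[\psi]=\iint\big(\psi_\rho^2+w\,\psi_v^2\big)\,d\rho\,dv,\qquad w=\det D^2L. \tag{5}
$$

At zero current $w=(\pi/K)^2$, where $K$ is the local Luttinger parameter. Let $\mathcal H$ be the completion of $C_c^\infty(\mathcal D)$ in this energy. Hardy's inequality in $\rho$ shows that $\mathcal H\subset H^1_{\rm loc}(\mathcal D)$. Set $\mathcal C(\rho_0)=0$ and

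$$
\mathcal C(n)=\min\Big\{E[\psi]:\ \psi\in\mathcal H,\ \ \psi(\rho,0)\ge|\rho-n|\ \text{ for $\rho$ between $n$ and $\rho_0$}\Big\}. \tag{6}
$$

We call this part of the axis the *obstacle segment*. The minimum is finite for $0<n<\rho_{\max}$. For Galilean fluids it is also finite at $n=0$.

**Theorem 1.** *For every finite $n\in[0,\rho_{\max}]$,*

$$
I(R,n)=R^2\,\mathcal C(n). \tag{7}
$$

*If $n\neq\rho_0$ and $\mathcal C(n)<\infty$, the minimizer $\psi$ is unique. It is the potential of a nonnegative charge $\nu$ on an interval $S$ of the axis with endpoints $\rho_1$ and $\rho_0$. On $S$ it equals $|\rho-n|$, and*

$$
\mathcal C(n)=\int_S|\rho-n|\,d\nu. \tag{8}
$$

*For $n=0$ one has $\rho_1=0$. For $0<n<\rho_{\max}$, the point $\rho_1$ lies strictly between $n$ and $\rho_0$, the charge density vanishes there, and*

$$
\mathcal C'(n)=-2\sigma\alpha,\qquad \alpha=\nu(S). \tag{9}
$$

*Near the mean filling,*

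$$
\mathcal C(n)\sim\frac{2\pi^2(n-\rho_0)^2}{K(\rho_0)\,\log(1/|n-\rho_0|)}. \tag{10}
$$

### 3.2 Full instanton

**Theorem 2.** *Let $n\ne\rho_0$ and $\mathcal C(n)<\infty$. The map*

$$
x=R\,(1-\sigma\psi_\rho),\qquad \tau=R\,\sigma\psi_j, \tag{11}
$$

*with derivatives taken in the coordinates $(\rho,j)$, is a diffeomorphism of $\mathcal D\setminus S$ onto an open set $\Omega\subset\{x>0\}$. A minimizing flow exists. Every minimizing flow equals the inverse of (11) on $\Omega$, equals its reflection on the mirror image of $\Omega$, and is frozen almost everywhere else. For the Galilean fluids of Sec. 2.3, the minimizing flow is unique.*

In particular, the liquid profile at $\tau=0$ is given by $x=R[1-\sigma\psi_\rho(\rho,0)]$ for $\rho\notin S$.

### 3.3 Galilean fluids and the vacuum boundary

For the Lagrangian (3), $v=j/\rho$ and $w=\epsilon''(\rho)/\rho$. Suppose that $\mu(0^+)$ is finite. Let $s_k$ and $d_k$ solve $y''=k^2wy$, with $s_k(0)=0$, $s_k'(0)=1$, $d_k(0)=1$, and $d_k$ bounded. Define

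$$
G(\rho,\rho')=\frac1\pi\int_0^\infty s_k\big(\min(\rho,\rho')\big)\,d_k\big(\max(\rho,\rho')\big)\,dk. \tag{12}
$$

**Theorem 3.** *For these fluids, the charge density solves*

$$
\int_S G(\rho,\rho')\,\nu(\rho')\,d\rho'=|\rho-n|,\qquad\rho\in S. \tag{13}
$$

*Together with $S$, it is uniquely determined by finite energy, $\nu\ge0$, and the condition that the left side be at least $|\rho-n|$ on the rest of the obstacle segment. Off the coordinate axes, the boundary of $\Omega$ is the envelope*

$$
\frac\tau R=-X'(v),\qquad \frac xR=X(v)-vX'(v),\qquad X(v)=1-\sigma\psi_\rho(0,v), \tag{14}
$$

*where $\psi_\rho$ is now taken at fixed $v$.*

### 3.4 Approach to emptiness

**Theorem 4.** *For the fluids of Theorem 3, the total charge $\alpha_c$ at $n=0$ is finite, and $\mathcal C'(0^+)=-2\alpha_c$. If $K$ has a finite positive limit $K(0)$ at zero density, then as $n\to0$,*

$$
\mathcal C(n)=\mathcal C(0)-2\alpha_cn+\frac{2+o(1)}{K(0)}\,n^2\log\frac1n. \tag{15}
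$$

The hydrodynamic exponent of $\langle e^{-\lambda RN_R}\rangle$ is $-R^2\min_n[\mathcal C(n)+2\lambda n]$. It therefore equals the emptiness exponent exactly when $\lambda\ge\alpha_c$. The Lieb–Liniger gas has $K(0)=1$ at every coupling, and Eq. (26) below gives its $\alpha_c$ in elliptic integrals.

## 4 Hodograph formulation

### 4.1 A bounded set of states

Rescaling $(x,\tau)$ allows us to set $R=1$. Write $z=(x,\tau)$, $A=(1,0)$, and $p=(\rho,-j)$. Continuity means that $p=\nabla u$ for a height function $u(z)$.

Let $a(p)$ be the cofactor matrix of $D^2L(p)$. Its columns are divergence free, so

$$
\mathcal A\psi\equiv\operatorname{div}(a\nabla\psi)=\operatorname{tr}(a\,D^2\psi),\qquad E[\psi]=\iint a\nabla\psi\cdot\nabla\psi.
$$

In particular, affine functions solve $\mathcal A\psi=0$. Put $\ell(p)=\sigma(\rho-n)$ and $\omega=\psi-\ell$. The map (11) is then

$$
\Phi(p)=A-\sigma\nabla\psi=-\sigma\nabla\omega.
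$$

Until Sec. 5.4 we take $0<n<\rho_{\max}$ and fix an open convex set $\mathcal B$ containing the obstacle segment. It is symmetric in $j$, has compact closure in $\mathcal D$, and has a smooth boundary of positive curvature. Define two restricted minima:

- $\mathcal C_{\mathcal B}(n)$ is the minimum (6) over $H_0^1(\mathcal B)$.
- $I_{\mathcal B}(n)$ is the infimum of the action over $u$ with $\nabla u\in\overline{\mathcal B}$ and $u(A)-u(-A)=2n$.

The first problem has a unique minimizer $\psi$, which is even in $j$. The standard theory of obstacle problems [15] gives $-\mathcal A\psi=\nu\ge0$, with $\nu$ supported on the obstacle segment.

The potential $\psi$ is continuous. Indeed, its lower semicontinuous representative satisfies $\psi\ge\ell$ at every point of the segment, because a segment is thin at none of its points. It equals $\ell$ on the support of $\nu$. A planar potential whose restriction to the support of its charge is continuous is continuous everywhere, by the Evans–Vasilesco principle [16].

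The maximum principle now gives

$$
0<\psi\le|\rho_0-n|\quad\text{in }\mathcal B. \tag{16}
$$

It also shows that $\psi$ lies below every nonnegative affine function that dominates the obstacle.

### 4.2 The contact set and its endpoints

Let $S$ be the subset of the obstacle segment on which $\omega=0$. Suppose that $\omega(b)>0$ at a point $b$ of the segment. The component of $\{\omega>0\}$ containing $b$ carries no charge, so it reaches $\partial\mathcal B$ by the maximum principle. There $\omega=-\ell$. The component therefore contains the whole boundary arc $\{\ell<0\}$, including its point $e$ on the axis.

Join $b$ to $e$ inside this component, fold the path into the upper half-plane, and add its mirror image. Every axis point between $e$ and $b$ lies on this loop or is surrounded by it. Since $\omega$ is a supersolution and is positive on the loop, it is positive at all these points.

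Hence $S$ is an interval with one endpoint at $\rho_0$. It is more than a point, because a point carries no charge of finite energy. Its other endpoint $\rho_1$ differs from $n$, because $\psi>0$.

Along the interior of $S$, the function $\omega$ is smooth from each side and vanishes. Thus $\Phi$ sends both sides of $S$ into the line $x=0$.

Near either endpoint, choose an isothermal coordinate $\xi$ that commutes with reflection and maps $S$ to the negative real axis. The equation becomes $\operatorname{div}(\sqrt w\,\nabla\omega)=0$. In the variable $\zeta=\xi^{1/2}$, the coefficient is smooth and even in $\operatorname{Re}\zeta$, and $\omega$ vanishes on $\operatorname{Re}\zeta=0$. Odd reflection gives a smooth solution that is even in $\operatorname{Im}\zeta$. Taylor's formula yields

$$
\omega=\beta\operatorname{Re}\xi^{1/2}+O(|\xi|^{3/2}),\qquad
\nabla\omega=\beta\,\nabla\operatorname{Re}\xi^{1/2}+O(|\xi|^{1/2}). \tag{17}
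$$

The sign of the charge forces $\beta\le0$.

At $\rho_1$, the obstacle inequality also gives $\beta\ge0$. So $\beta=0$, the charge density vanishes, and $\Phi\to(0,0)$.

At $\rho_0$, Eq. (16) gives $\omega\le-|\rho-\rho_0|$ on the axis beyond $S$, so $\beta<0$. To first order $\xi=\sigma c_1(\rho-\rho_0)+ic_2p_2$, with $c_1,c_2>0$. Therefore

$$
\Phi=\frac{|\beta|}2\Big(c_1\operatorname{Re}\xi^{-1/2},\,-\sigma c_2\operatorname{Im}\xi^{-1/2}\Big)+O(|\xi|^{1/2}). \tag{18}
$$

A small circle around $p_0$ is thus mapped close to a large half-ellipse in $x\ge0$.

### 4.3 Global invertibility

The equation $\operatorname{tr}(aD^2\psi)=0$ gives $\det D^2\psi<0$ wherever $D^2\psi\ne0$. We use the Hartman–Wintner theorem [17]. It states that a nonzero solution of a planar elliptic equation with smooth coefficients is asymptotic at each point, with its derivatives, to a homogeneous polynomial solving the equation with frozen coefficients.

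Apply this to $\psi$ minus a tangent plane. It follows that $\Phi$ is open, has discrete fibers, and reverses orientation on $\mathcal B\setminus S$. Near a zero of $D^2\psi$, it is at least two-to-one.

On $\partial\mathcal B$, Hopf's lemma gives $\nabla\psi=-r\,\mathbf n$, where $\mathbf n$ is the outward normal and $r>0$. The boundary is therefore mapped to the curve $A+\sigma r\mathbf n$. This curve winds once counterclockwise around a domain $\Lambda$ that is star shaped about $A$.

Now take a contour that follows both sides of $S$ and makes a small circle around $p_0$. By Sec. 4.2, its image has winding number $\pm1$ about any fixed point with $x>0$, and $0$ about any fixed point with $x<0$, once the circle is small. Off these curves, the number of preimages of $z$, counted with multiplicity, is

$$
\mathcal N(z)=\mathbf 1_{\{x>0\}}(z)-\mathbf 1_\Lambda(z). \tag{19}
$$

The sign of the first term is fixed by $\mathcal N(A)\ge0$.

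Equation (19) shows that $\Lambda\subset\{x>0\}$ and $\mathcal N\le1$. Since $\Phi$ is open, it is injective, and so $D^2\psi$ never vanishes. Thus $\Phi$ is a diffeomorphism of $\mathcal B\setminus S$ onto $\{x>0\}\setminus\overline\Lambda$.

The map is also a local diffeomorphism at $\partial\mathcal B$. There the tangential second derivative of $\psi$ has modulus $\kappa r\neq0$, where $\kappa$ is the boundary curvature. The image therefore contains an outer collar of $\partial\Lambda$, which forces $\overline\Lambda\subset\{x>0\}$.

## 5 Instanton action

### 5.1 The height function

Let $h(y)=\max_{p\in\overline{\mathcal B}}p\cdot y$. For $x>0$, define

$$
u(z)=\begin{cases}
n+p\cdot(z-A)+\sigma\psi(p),\quad p=\Phi^{-1}(z), & z\notin\overline\Lambda,\\[2pt]
n+\sigma h\big(\sigma(z-A)\big), & z\in\overline\Lambda.
\end{cases} \tag{20}
$$

In the first case $\nabla u=p$. In the second, $\nabla u$ is the point of $\partial\mathcal B$ whose normal is parallel to $\sigma(z-A)$. The values and gradients therefore match on $\partial\Lambda$.

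As $x\to0$, the point $p$ approaches $S$, and $u\to n-\rho+\sigma\ell=0$. Extend $u$ oddly in $x$. It is Lipschitz, with $u(\pm A)=\pm n$. By Eq. (18), $\nabla u-p_0=O(|z|^{-2})$ at infinity, so its action is finite.

Consider $\mathcal R=\operatorname{div}[\nabla L(\nabla u)]=\operatorname{tr}(D^2L\,D^2u)$. The flux $\nabla L(\nabla u)$ is bounded, and it is continuous across $\partial\Lambda$. Hence $\mathcal R$ has no singular part in $x>0$.

Outside $\Lambda$ we have $D^2u=-\sigma(D^2\psi)^{-1}$. So $\mathcal R$ is proportional to $\operatorname{tr}(aD^2\psi)$ and vanishes.

Inside $\Lambda$, let $\mathbf t$ be the unit tangent to $\partial\mathcal B$ at $\nabla u$. Then

$$
\sigma\mathcal R=\frac{D^2L\,\mathbf t\cdot\mathbf t}{\kappa\,|z-A|}>0.
$$

Integrate in polar coordinates about $A$, using $d\theta=\kappa\,ds$ and $D^2L\,\mathbf t\cdot\mathbf t=a\mathbf n\cdot\mathbf n$:

$$
\iint_\Lambda\sigma\mathcal R=\oint_{\partial\mathcal B}r\,a\mathbf n\cdot\mathbf n\,ds
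=-\oint_{\partial\mathcal B}a\nabla\psi\cdot\mathbf n\,ds=\nu(S)=\alpha. \tag{21}
$$

### 5.2 Minimality

Let $\tilde u$ be any height function of finite action, with gradient in $\overline{\mathcal B}$ and filling $\tilde n$. Replace it by its odd part in $x$. This preserves the filling and, by convexity and the symmetry of $L$, does not increase the action.

Put $\eta=\tilde u-u$. The gradient constraint gives $\sigma[\tilde u(z)-\tilde u(A)]\le h(\sigma(z-A))$, and $u$ attains equality in $\Lambda$. Hence

$$
\sigma\eta\le\sigma(\tilde n-n)\quad\text{in }\Lambda.
$$

On $\overline{\mathcal B}$, $L$ is comparable to $|p-p_0|^2$. So $\nabla\eta$ and $\nabla L(\nabla u)$ are square integrable. Since $\eta=0$ on $x=0$, Hardy's inequality lets us integrate by parts without boundary terms. Convexity and Eq. (21) give

$$
\mathcal I[\tilde u]-\mathcal I[u]\ \ge\ 2\iint_{x>0}\nabla L(\nabla u)\cdot\nabla\eta
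=-2\iint_\Lambda\mathcal R\,\eta\ \ge\ -2\sigma\alpha\,(\tilde n-n). \tag{22}
$$

Thus $u$ minimizes the action among all fillings with $\sigma(\tilde n-n)\le0$. Moreover, the convex function $I_{\mathcal B}$ has a supporting line of slope $-2\sigma\alpha$ at $n$.

### 5.3 Equality of the two minima

Let $\tilde n$ lie on the same side of $\rho_0$ as $n$, or equal $\rho_0$, and let $\tilde\psi$ be its obstacle minimizer. On $S$ we have $\tilde\psi\ge\sigma(\rho-\tilde n)$, either by the constraint or because $\tilde\psi\ge0$. Expanding the quadratic form gives

$$
\mathcal C_{\mathcal B}(\tilde n)\ge E[\psi]+2\int_S(\tilde\psi-\psi)\,d\nu
\ge\mathcal C_{\mathcal B}(n)-2\sigma\alpha\,(\tilde n-n). \tag{23}
$$

On each side of $\rho_0$, the functions $I_{\mathcal B}$ and $\mathcal C_{\mathcal B}$ are therefore convex and have the same derivative almost everywhere. Both are nonnegative and vanish at $\rho_0$, so both are continuous there. It follows that

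$$
I_{\mathcal B}(n)=\mathcal C_{\mathcal B}(n). \tag{24}
$$

### 5.4 Removing the bound on the states

We now allow any finite $n\in[0,\rho_{\max}]$.

**Approximation.** If $n'$ lies between $\rho_0$ and $n$, its obstacle is lower, so $\mathcal C(n')\le\mathcal C(n)$. Weak compactness in $\mathcal H$ gives $\mathcal C(n')\uparrow\mathcal C(n)$ as $n'\to n$.

For $0<n'<\rho_{\max}$, we have $\mathcal C_{\mathcal B}(n')\downarrow\mathcal C(n')$ as $\mathcal B\uparrow\mathcal D$. To see this, approximate the minimizer by compactly supported functions, and patch them to the minimizer with a fixed cutoff near the obstacle segment.

We can thus choose $n_i\to n$ and $\mathcal B_i\uparrow\mathcal D$ such that $\mathcal C_{\mathcal B_i}(n_i)\to\mathcal C(n)$. Denote the corresponding objects by $\psi_i$, $S_i$, $\Phi_i$, and $p_i=\nabla u_i$.

**Lower bound.** Take any flow satisfying (2) and modify it in three steps.

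1. Replace $p(z)$ by $p(tz)$. Choose $t$ close to one, with $\sigma(1-t)>0$, so that $\varrho$ has no atom at $\pm t$. The action changes by the factor $t^{-2}$.
2. Mollify in spacetime. By Jensen's inequality the action does not increase, and by superlinear growth the new field is bounded.
3. Replace $p$ by $(1-\delta)p+\delta p_0$. The action does not increase, and the field now lies in a compact subset of $\mathcal D$.

The new filling satisfies (2) up to an arbitrarily small error. Equations (22) and (24) then bound the original action below by $\mathcal C(n')$, for every $n'$ strictly between $\rho_0$ and $n$. Hence $I(1,n)\ge\mathcal C(n)$.

**Existence.** Suppose $\mathcal C(n)<\infty$. Superlinear growth makes the fields $p_i$ locally equi-integrable, so a subsequence converges weakly in $L^1_{\rm loc}$ to a field $p$. Lower semicontinuity gives $\mathcal I[p]\le\mathcal C(n)$.

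For $\chi\in C_c^1$, the functions $\tau\mapsto\int\chi\rho_i\,dx$ are equicontinuous by the continuity equation. The densities at $\tau=0$ therefore converge against all such $\chi$, and (2) passes to the limit. So $p$ is a minimizer, and Eq. (7) follows.

**The limiting potential.** Any weak limit of the $\psi_i$ is admissible in (6), and the energies converge to $\mathcal C(n)$. Hence $\psi_i\to\psi$ strongly in $\mathcal H$. Along a subsequence, $S_i$ tends to an interval $S$, and off $S$ the convergence is locally smooth. The interval $S$ is not a point, since otherwise $\psi$ would carry no charge and would vanish.

By Eq. (16), the reflected solutions of Sec. 4.2 are uniformly bounded. The description of $\Phi_i$ near $S_i$ is therefore uniform in $i$ on compact subsets of $\mathcal D$, and it holds for $\psi$ as well. In particular, the coefficients $\beta_i$ at $p_0$ converge to a limit that is negative, again by Eq. (16).

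For $0<n<\rho_{\max}$, positivity of $\psi$ gives $\rho_1\ne n$. For $n=0$, we have $\psi\le\rho$, with equality on the whole obstacle segment. If part of that segment lay outside $S$, the strong maximum principle would give $\psi\equiv\rho$, contradicting (16). So $\rho_1=0$. Finally, $E[\psi]=\int\psi\,d\nu$ gives Eq. (8).

**Identification of the flow.** As in Sec. 4.3, the limit $\Phi$ is open and has discrete fibers. It is a locally uniform limit of injective maps, so stability of the local degree makes it injective. It is therefore a diffeomorphism onto an open set $\Omega\subset\{x>0\}$. On $\Omega$, $p_i=\Phi_i^{-1}\to\Phi^{-1}$, so $p=\Phi^{-1}$.

To show that $p$ is frozen elsewhere, we use a strict-convexity argument of Visintin's type [18]. Let $Y\subset\{x>0\}$ be a bounded measurable set on which $p$ stays in a compact subset of $\mathcal D$. The total actions converge, and the action is lower semicontinuous on $Y$ and on its complement. Hence

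$$
\iint_Y\big[L(p_i)-L(p)-\nabla L(p)\cdot(p_i-p)\big]\to0.
$$

The integrand dominates a positive multiple of $\min(|p_i-p|^2,1)$. So, along a subsequence, $p_i\to p$ almost everywhere on $Y$.

At such a point $z$, we have $z=\Phi_i(p_i(z))$ for large $i$. If $p(z)=p_0$, the uniform expansion (18) would give $|z|=\infty$. If $p(z)$ were any other point of $S$, we would have $x=0$. Thus $p(z)\notin S$, and $z=\Phi(p(z))\in\Omega$.

**Uniqueness.** If $p'$ is another minimizer, then so is $(p+p')/2$. Thus $L$ is affine between $p(z)$ and $p'(z)$ almost everywhere, and the two fields agree wherever either is liquid. A Galilean fluid has only one frozen state of finite cost, so they agree almost everywhere. This proves Theorem 2.

### 5.5 Dependence on the filling

Let $0<n<\rho_{\max}$. Inequality (23) holds for $\mathcal C$ by the same argument. For an upper bound, use the trial function $\psi-\sigma(\tilde n-n)\chi$, where $\chi\in C_c^\infty(\mathcal D)$ equals one near the obstacle segment. The two bounds differ by $O((\tilde n-n)^2)$, which proves Eq. (9).

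Now put $\delta=|n-\rho_0|$. The obstacle is at most $\delta$ on a segment of length $\delta$. For any fixed $0<\theta<1$, it is at least $(1-\theta)\delta$ on a segment of length $\theta\delta$. In isothermal coordinates, the capacity of a segment of small length $s$ at $p_0$ is

$$
\frac{2\pi\sqrt{w(p_0)}}{\log(1/s)}\,\big(1+o(1)\big).
$$

Letting $\delta\to0$ and then $\theta\to0$ gives Eq. (10) and completes Theorem 1.

## 6 Galilean fluids and the Lieb–Liniger gas

### 6.1 The integral equation

For the Lagrangian (3), the potential satisfies

$$
-\psi_{\rho\rho}-w(\rho)\psi_{vv}=\nu(\rho)\,\delta(v),
$$

and the map (11) becomes

$$
\tau=\sigma\psi_v/\rho,\qquad x=1-\sigma\psi_\rho+v\tau.
$$

Finiteness of $\mu(0^+)$ means that $\rho w$ is integrable at zero. The Volterra series for $s_k$ then converges, and $d_k=s_k\int_\rho^\infty s_k^{-2}$. These two solutions have unit Wronskian.

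Take the Fourier transform in $v$. The condition $\psi(0,v)=0$ selects $s_k$ at small density, and finite energy selects $d_k$ at large density. Thus

$$
\psi(\rho,v)=\frac1\pi\int_0^\infty dk\,\cos(kv)\int_S s_k\big(\min(\rho,\rho')\big)\,d_k\big(\max(\rho,\rho')\big)\,\nu(\rho')\,d\rho'.
$$

Setting $v=0$ gives Eq. (13). Any finite-energy charge with the properties listed in Theorem 3 satisfies the variational inequality for (6), so it is the unique solution. Appendix A proves Eq. (14).

### 6.2 Emptiness

Take $n=0$. On $v<0$, define $\mathcal W$ by

$$
\mathcal W_v=-\psi_\rho,\qquad \mathcal W_\rho=w\psi_v,
$$

with $\mathcal W=0$ on the axis beyond $\rho_0$. Introduce the acoustic coordinate $Q=\int_0^\rho\sqrt w\,d\rho'$, when this integral converges, and put $q=Q(\rho_0)$.

Then $\mathcal W$ solves $\operatorname{div}(K\nabla\mathcal W)=0$ in $(Q,v)$, with $\mathcal W_v=-1$ on $S$ and $K\mathcal W_Q=\pi\rho\tau\to0$ at the vacuum. This is the mixed problem of Ref. [4], and its Dirichlet energy equals $E[\psi]$. The boundary value $F=-\mathcal W(Q,0)$ is $\frac12\int_\rho^{\rho_0}\nu$. Hence

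$$
\mathcal C(0)=\frac2\pi\int_0^qKF\,dQ,\qquad \alpha_c=2F(0). \tag{25}
$$

The first expression is the action formula of Ref. [4]. Theorems 1 and 2 show that it is the global minimum and that the corresponding map is one-to-one. No kernel representation has been used.

### 6.3 The Lieb–Liniger threshold

Let $c$ be the Lieb–Liniger coupling. The mixed problem has only one solution of finite Dirichlet energy [4, App. B.6]. We may therefore insert the elliptic solution of Ref. [4, App. D], which is based on that of Kazakov, Kostov, and Nekrasov [19]. This step inherits the regularity assumptions on Lieb–Liniger thermodynamics made in Ref. [4, App. C.5]. Theorems 1–4 do not depend on it.

Write $\mathbf K$ and $\mathbf E$ for the complete elliptic integrals with parameter $m$, and $F(\phi|m)$ and $E(\phi|m)$ for the incomplete ones. The parameter is fixed by

$$
\frac qc=\frac{\mathbf K\,E(\phi|m)-\mathbf E\,F(\phi|m)}\pi,\qquad \sin^2\phi=\frac{1-\mathbf E/\mathbf K}m.
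$$

At the origin of the hodograph plane, the shifted resolvent $C_\Delta$ of Ref. [4] gives

$$
\mathcal W(0,0)=\operatorname{Im}C_\Delta(i0)=c\left[\frac{\mathbf K^2}{\pi^2}\Big(1-m-\frac{2\mathbf E}{\mathbf K}\Big)+\frac14\right].
$$

Equation (25) then yields

$$
\alpha_c=\frac{2c}{\pi^2}\,\mathbf K\big[2\mathbf E-(1-m)\mathbf K\big]-\frac c2. \tag{26}
$$

This tends to $2q$ at strong coupling and is asymptotic to $4q/\pi$ at weak coupling. With $N=2Rn$, Eq. (15) becomes

$$
I=R^2\mathcal C(0)-\alpha_cRN+\frac{1+o(1)}2\,N^2\log\frac RN.
$$

The coefficient of the last term is independent of the coupling.

## 7 Free fermions

Free fermions have $w=\pi^2$, so $\psi$ is harmonic in $\xi=\pi\rho+iv$. They provide two checks against known results.

In the continuum, the solution is

$$
1-\sigma\psi_\rho=\operatorname{Re}\sqrt{\frac{\xi^2-\pi^2\rho_1^2}{\xi^2-\pi^2\rho_0^2}}.
$$

At $\tau=0$ this gives $\rho^2=(\rho_0^2x^2-\rho_1^2)/(x^2-1)$ in the liquid. This is Dyson's Coulomb-fluid profile [8], for both depletion and excess.

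On the lattice, the hodograph domain is the strip $0<\rho<1$. For $n=0$ and $k_F=\pi\rho_0$, the solution and its charge density are

$$
\psi_\rho=1-\operatorname{Re}\frac{\sin(\xi/2)}{\sqrt{\sin^2(\xi/2)-\sin^2(k_F/2)}},\qquad
\nu(\rho)=\frac{2\pi\sin(\pi\rho/2)}{\sqrt{\cos^2(\pi\rho/2)-\cos^2(k_F/2)}}.
$$

Put $\gamma=\cos(k_F/2)$ and substitute $\cos(\pi\rho/2)=\gamma\cosh t$ in Eq. (8). This gives

$$
\mathcal C(0)=\frac8\pi\int_0^{\operatorname{arcosh}(1/\gamma)}\arccos(\gamma\cosh t)\,dt.
$$

The integral vanishes at $\gamma=1$, and its derivative in $\gamma$ is $-4/\gamma$. Hence $I=-(2R)^2\log\cos(k_F/2)$, in agreement with Widom's Toeplitz asymptotics [20].

## 8 Discussion and conclusions

The nonlinear action for a prescribed particle number equals the value of an obstacle problem for a linear equation. The solution of that problem also reconstructs the minimizing flow. Relative to Ref. [4], this removes the kernel hypothesis and the restriction to Galilean fluids. It proves invertibility and minimality, and it extends the solution from emptiness to every filling.

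Equation (7) also holds if $L$ is only $C^2$ in $\mathcal D$. On each $\overline{\mathcal B}$, such a Lagrangian can be approximated by smooth ones whose Hessians differ by a factor $1\pm\delta$. After subtracting the tangent plane at $p_0$, both $I_{\mathcal B}$ and $\mathcal C_{\mathcal B}$ change by at most that factor. The approximation, lower-bound, and existence steps of Sec. 5.4 need no further smoothness. This form applies to interacting lattice models whenever their Lagrangians are $C^2$ and satisfy the remaining assumptions. We have not verified this for XXZ.

Our results are confined to dispersionless hydrodynamics. They do not establish the microscopic large-deviation limit or give subleading terms such as those of Ref. [6]. At intermediate fillings, the Lieb–Liniger rate is determined by Eq. (13), which we have not solved in closed form.

## Appendix A: The vacuum edge

We use the assumptions of Theorem 3. By Sec. 4.1, $0\le\psi\le C\rho$. The map $\Phi$ is injective and commutes with reflection, so $\tau$, and hence $\psi_v$, has one sign for $v>0$.

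**Small density.** Choose $\rho_*$ so that $(0,2\rho_*]$ is disjoint from $S$ if $n>0$, and contained in $S$ if $n=0$. In the first case put $g=\psi$. In the second, let $g$ be the odd continuation of $\psi-\rho$ from $v<0$. Then $g$ solves the homogeneous equation in this strip, and $|g|\le C\rho$.

By finite energy, we may assume $g_v(\rho_*,\cdot)\in L^2$. The Fourier transform of $g_v$ is a combination of $s_k$ and $d_k$. The bound on $g$ excludes $d_k$, so

$$
\widehat{g_v}(\rho,k)=\widehat{g_v}(\rho_*,k)\,\frac{s_k(\rho)}{s_k(\rho_*)}.
$$

The function $s_k$ is convex, and $w$ is bounded below on $[\rho_*/2,\rho_*]$. Comparison with a constant coefficient therefore gives, for some $c_*>0$,

$$
\frac{s_k(\rho)}\rho\le s_k'(\rho)\le Ce^{-c_*|k|}s_k(\rho_*),\qquad\rho\le\rho_*/2.
$$

By dominated convergence, $g_v/\rho$ and $g_{v\rho}$ tend uniformly to the same limit as $\rho\to0$, together with their $v$ derivatives. They also vanish as $|v|\to\infty$, uniformly for $\rho\le\rho_*/2$.

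Next, $g_{\rho\rho}=-wg_{vv}=O(\rho w)$ is integrable at zero. Hence $X(v)$ exists, $\Phi$ extends continuously to $\rho=0$, and $\tau(0,v)=-X'(v)$.

**Infinity.** For $M$ beyond $S$ and $\rho\ge M+1$, we have similarly

$$
\widehat{\psi_v}(\rho,k)=\widehat{\psi_v}(M,k)\,\frac{d_k(\rho)}{d_k(M)},\qquad \frac{d_k(\rho)}{d_k(M)}\le Ce^{-c_*|k|}.
$$

Thus $\psi_v$ is bounded there, and $\tau=O(1/\rho)$. On compact density ranges, finite energy and interior estimates give $\tau\to0$ as $|v|\to\infty$. Altogether, $\tau\to0$ as $\rho+|v|\to\infty$.

A point of $\partial\Omega$ with $x>0$ and $\tau\neq0$ must therefore be the image of a point with $\rho=0$ and finite $v$. Conversely, each such image belongs to $\partial\Omega$. This proves Eq. (14).

**The charge at emptiness.** For $n=0$, we have $\nu=2wg_v(\rho,0)=O(\rho w)$ near zero. Hence $\alpha_c<\infty$.

The function $g_v$ is a positive solution in the strip. Compare it with a small multiple of the solution $s_1(\rho)\cos v$ on the rectangle $0<\rho<\rho_*$, $|v|<\pi/2$. The maximum principle gives $g_v(\rho,0)\ge c_*\rho$, after decreasing $c_*$. Thus $\nu$ is bounded above and below by positive multiples of $\rho w$ near zero.

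## Appendix B: Expansion near emptiness

Let $\psi_0$ and $\nu_0$ solve the emptiness problem. A minimizer of (6) is nonnegative, so for $n<\rho_0$ we may impose $\psi\ge\rho-n$ on all of $(0,\rho_0]$. Writing $\psi=\psi_0-n\chi$ gives the exact identity

$$
\mathcal C(n)=\mathcal C(0)-2\alpha_cn+\mathcal Z(n),\qquad
\mathcal Z(n)=\min_\chi\Big\{2n\int(1-\chi)\,d\nu_0+n^2E[\chi]\Big\}.
$$

The minimum runs over $\chi\in\mathcal H$ with $\chi(\rho,0)\le1$ on $(0,\rho_0]$. Both terms are nonnegative. A fixed $\chi$ can make $\int(1-\chi)\,d\nu_0$ arbitrarily small, so $\mathcal Z(n)=o(n)$. This proves $\mathcal C'(0^+)=-2\alpha_c$.

Now suppose that $w\to w_0=\pi^2/K(0)^2$. By Appendix A, $\nu_0$ is comparable to $\rho$ near zero. Use polar coordinates $(r,\theta)$ in the half-plane $(\sqrt{w_0}\,\rho,v)$, with $|\theta|<\pi/2$. Put $B=4\sqrt{w_0}/\pi=4/K(0)$.

**Upper bound.** Take

$$
\chi=\Big(1-\frac{2|\theta|}\pi\Big)\min\Big(1,\frac r{\sqrt n}\Big),
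$$

cut off at a fixed radius beyond $S$. The first term of $\mathcal Z$ is $O(n^2)$, and $E[\chi]=(B/2+o(1))\log(1/n)$.

**Lower bound.** Since $\chi$ vanishes at $\theta=\pm\pi/2$, on each half-circle

$$
\int\chi_\theta^2\,d\theta\ge\frac4\pi\,\chi(r,0)^2.
$$

For any $B'<B$, there are therefore $\rho_*,c_*>0$ such that the functional is at least

$$
\int_0^{\rho_*}\Big[2nc_*\rho\,(1-\chi)+\frac{n^2B'\chi^2}\rho\Big]\,d\rho,
$$

with $\chi$ evaluated on the axis. The integrand is nonnegative. For $\rho^2\ge nB'/c_*$, it decreases in $\chi$ on $\chi\le1$, so it is at least $n^2B'/\rho$. Integration gives

$$
\mathcal Z(n)\ge\tfrac12B'n^2\log(1/n)-O(n^2).
$$

Letting $B'\uparrow B$ proves Eq. (15) and completes Theorem 4.

## References

[1] A. G. Abanov, *Hydrodynamics of correlated systems. Emptiness formation probability and random matrices*, arXiv:cond-mat/0504307.

[2] H.-C. Yeh, D. M. Gangardt, and A. Kamenev, *Emptiness formation in polytropic quantum liquids*, J. Phys. A **55**, 064002 (2022).

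[3] A. G. Abanov and D. M. Gangardt, *Emptiness instanton in quantum polytropic gas*, SciPost Phys. **18**, 122 (2025).

[4] A. G. Abanov and B. A. Khanikati, *Emptiness formation in quantum fluids: a hydrodynamic solution*, arXiv:2611.21581.

[5] B. A. Khanikati and A. G. Abanov, *Emptiness formation in the Lieb–Liniger gas: hydrodynamic instantons and a conjectured rate function*, arXiv:2608.26640.

[6] B. Huang and Z. Zhu, *Quantum cost of emptiness in a one-dimensional Bose gas*, arXiv:2611.16247.

[7] C. Jordan and A. G. Abanov, *Emptiness formation in the XXZ spin chain: a hydrodynamic solution*, arXiv:2612.19162.

[8] F. J. Dyson, *The Coulomb fluid and the fifth Painlevé transcendent*, in *Chen Ning Yang: A Great Physicist of the Twentieth Century* (International Press, 1995).

[9] D. Holcomb and B. Valkó, *Large deviations for the Sine$_\beta$ and Sch$_\tau$ processes*, arXiv:1311.2981.

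[10] J. S. Pallister, S. H. Pickering, D. M. Gangardt, and A. G. Abanov, *Phase transitions in full counting statistics of free fermions and directed polymers*, arXiv:2405.12651.

[11] K. Baweja, A. Zahra, S. J. Garratt, D. J. Luitz, and J. Dubail, *The shape of rare charge fluctuations in quantum ground states*, arXiv:2612.39868.

[12] R. Kenyon and I. Prause, *Gradient variational problems in $\mathbb R^2$*, arXiv:2006.01219.

[13] H. Brezis and G. Stampacchia, *The hodograph method in fluid-dynamics in the light of variational inequalities*, Arch. Rational Mech. Anal. **61**, 1 (1976).

[14] D. De Silva and O. Savin, *Minimizers of convex functionals arising in random surfaces*, Duke Math. J. **151**, 487 (2010).

[15] D. Kinderlehrer and G. Stampacchia, *An Introduction to Variational Inequalities and Their Applications* (Academic Press, 1980).

[16] N. S. Landkof, *Foundations of Modern Potential Theory* (Springer, 1972).

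[17] P. Hartman and A. Wintner, *On the local behavior of solutions of non-parabolic partial differential equations*, Amer. J. Math. **75**, 449 (1953).

[18] A. Visintin, *Strong convergence results related to strict convexity*, Comm. Partial Differential Equations **9**, 439 (1984).

[19] V. Kazakov, I. Kostov, and N. Nekrasov, *D-particles, matrix integrals and KP hierarchy*, Nucl. Phys. B **557**, 413 (1999).

[20] H. Widom, *The strong Szegő limit theorem for circular arcs*, Indiana Univ. Math. J. **21**, 277 (1971).
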